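# A Short Construction of a Series of Elements of Order Four in Symplectic Cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Anisimov and Vershinin on elements $\Gamma_i$ of order four in $MSp_{8i+95}$. The auxiliary element $\Omega_1\in MSp_{49}$ is obtained by integration along sphere bundles over a Klein bottle. The products $2\Gamma_i$ are shown to be nonzero by two congruences between $K$-theory characteristic numbers. No spectral sequence and no tables are used. The proof covers every $i\ge1$, including the value $i=2$ omitted in the original statement.

*Key words and phrases.* Symplectic cobordism ring, Ray's elements, characteristic numbers, Gysin map, Massey product.

## Introduction

The study of the symplectic cobordism ring $MSp_*$ goes back to S. P. Novikov [N], who showed that it becomes polynomial once 2 is inverted. Its 2-torsion is still unknown. N. Ray [R] found indecomposable elements of order two, $\theta_1\in MSp_1$ and $\Phi_n\in MSp_{8n-3}$, and most later work is organized around them.

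One line of that work is computational. S. O. Kochman [K] used the Adams spectral sequence and found an element of order four in dimension 111. V. V. Vershinin [V] used the Adams–Novikov spectral sequence. B. I. Botvinnik and Kochman [BK1, BK2] constructed elements of higher order $2^k$ by means of manifolds with singularities.

Another line is geometric. V. Gorbunov and Ray [GR] deduced relations among Ray's elements from Thom complexes of Spin bundles, and M. Bakuradze [B1, B2] obtained further relations from the transfer.

A. L. Anisimov and Vershinin reached order four already in dimension 103. Their result was announced in [VA], and the supporting calculations appeared in [AV]. It is the following theorem, stated there for $i=1,3,4,\dots$

**Main Theorem.** *(i) The group $MSp_{49}$ contains an indecomposable element $\Omega_1$ of order two such that $\theta_1\Phi_{6+i}\Omega_1\ne0$ for every $i\ge1$.*

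*(ii) For every $i\geq 1$, each element $\Gamma_i\in\langle\Phi_{6+i},2,\Omega_1\rangle\subset MSp_{8i+95}$ has order four, and $2\Gamma_i=\theta_1\Phi_{6+i}\Omega_1$.*

The argument of [VA, AV] is the only earlier proof I know. It computes an algebraic spectral sequence in internal degrees below 108, the Adams–Novikov spectral sequence through dimension 52, and certain differentials up to dimension 104. The proof below uses none of these calculations, nor any other calculation of the groups $MSp_n$ beyond $n=1$. It does not recover the tables of [AV], which are not part of the theorem.

Several of the tools are borrowed. Detecting elements of $MSp_*$ by $K$-theory numbers goes back to R. Stong [St] and Ray [R]. Viewing Landweber–Novikov operations as formal vector fields is due to V. M. Buchstaber and A. V. Shokurov [BS]. Lemmas 3.1 and 3.2 belong to the circle of ideas of [GR]. The passage from (i) to (ii) is classical and is also the one used in [AV]. To my knowledge, the criterion of Chapter 2 and the construction of $\Omega_1$ are new.

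The paper has four chapters. Chapter 1 assigns a polynomial, the leading term, to each element of $MSp_{4k+1}$, and computes the action of certain derivations on the leading terms of Ray's elements. Chapter 2 gives a criterion for $\theta_1\Phi_n\Omega\neq0$ in terms of the leading term of $\Omega$. In Chapter 3 we construct an element that satisfies the criterion. Chapter 4 completes the proof.

## Chapter 1. Action of Landweber–Novikov derivations on Ray's elements

Let $\zeta$ be the tautological bundle over $\mathbb{HP}^\infty$. A *symplectic orientation* of a commutative ring spectrum $R$ is a class $y\in\tilde R^4(\mathbb{HP}^\infty)$ that restricts to the canonical generator on $S^4$. It gives a class $y(\ell)$ for each quaternionic line bundle $\ell$, and Pontryagin classes satisfying the splitting principle [CF, Sw].

The spectrum $MSp$ has its usual orientation $z$. The connective real $K$-theory spectrum $ko$ has the orientation $t$ given by $\zeta-\mathbb H\in KSp(\mathbb{HP}^\infty)$. We normalize signs so that $z$ and $t$ agree on $S^4$. The class $t$ also orients $ku$, with $ku_*=\mathbb Z[u]$, and the Postnikov section
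$$h=\tau_{\le1}ko,\qquad h_*=\mathbb Z[\eta]/(2\eta,\eta^2).$$

Put $\mathcal B=\mathbb Z[b_1,b_2,\dots]$, where $b_i$ has *weight* $i$ and dimension $4i$. For $R=ko,ku,h$ we have $R_*(MSp)=R_*\otimes\mathcal B$, and the two orientations of $R\wedge MSp$ are related by
$$z=g(t)=t+b_1t^2+b_2t^3+\cdots$$
(see [Sw, Ch. 16]). Write $t=f(z)$ for the inverse series.

**Definition 1.1.** The image of $\xi\in MSp_{4k+1}$ in $h_*(MSp)$ has the form $\eta\bar\xi$, where $\bar\xi\in\mathcal B/2$ has weight $k$. We call $\bar\xi$ the *leading term* of $\xi$.

Let $\lambda$ be the Möbius bundle over $S^1$, and let $\sigma$ be the suspension class of $S^1$, so that $\sigma^2=0$. Ray's elements [R] are defined by
$$z(\lambda\otimes\zeta)=z+\sigma\sum_{i\ge1}\theta_iz^i,\qquad \Phi_n=\theta_{2n}.$$
Here $\theta_1=\eta$, and $2\theta_i=0$ because $\lambda$ extends over $\mathbb{RP}^2$. In real $K$-theory $\lambda-1=\sigma\eta$, and $\eta\cdot\mathbb H\in\pi_1BSp=0$. Hence
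$$t(\lambda\otimes\zeta)=t+\sigma\eta t.\tag{1.1}$$
Applying $g$ gives $z(\lambda\otimes\zeta)=z+\sigma\eta\,tg'(t)$. Therefore
$$\sum_i\bar\theta_iz^i\equiv f(z)/f'(z)\pmod 2.\tag{1.2}$$

Define derivations $L_n$ of $\mathcal B$, for $n\geq 1$, by
$$L_ng=t^{n+1}g'(t).$$
Operators act on power series coefficientwise. The derivation $L_n$ lowers weight by $n$. Evaluation on $g$ shows that
$$[L_m,L_n]=(m-n)L_{m+n}.\tag{1.3}$$
Modulo 2, the operator $L_n^2-(n+1)L_{2n}$ is a derivation, and it sends $g$ to $t^{2n+2}g''\equiv0$. It therefore vanishes modulo 2. So the operators
$$E_m=\tfrac12L_m^2\quad(m\text{ odd}),\qquad E_2=\tfrac12(L_2^2-L_4)$$
preserve $\mathcal B$ and act on $\mathcal B/2$. We shall use the product rule
$$E_1(ab)=(E_1a)b+(L_1a)(L_1b)+a(E_1b).\tag{1.4}$$

**Lemma 1.1.** *Let $\varphi_n$ be the leading term of $\Phi_n$. In $\mathcal B/2$ we have:*

*a) $L_2\varphi_n=0$, $E_1\varphi_n=0$, and $L_kL_m\varphi_n=0$ for odd $k,m$;*

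*b) $L_{13}\varphi_n\ne0$ for $n\ge7$.*

*Proof.* From $g(f(z))=z$ we get $L_mf=-f^{m+1}$. Hence, over the integers,
$$L_m(f^j/f')=(m+1-j)\,f^{j+m}/f'.$$
Part a) follows from this and (1.2). For $E_1$, note that $L_1^2(f/f')=L_1(f^2/f')=0$ integrally.

Further, $L_{13}\varphi_n$ is the coefficient of $z^{2n}$ in $f^{14}/f'$. Modulo 2 and products of the $b_i$, this series equals $z^{14}(1+b_2z^2+b_4z^4+\cdots)$. This proves b). ∎

## Chapter 2. Characteristic numbers and multiplication by $\theta_1$

### 2.1. Two congruences

Write the image of $x\in MSp_{4n}\otimes\mathbb Q$ in $ku_*(MSp)\otimes\mathbb Q$ as
$$x_0+u^2x_1+u^4x_2+\cdots,\qquad x_k\in\mathcal B\otimes\mathbb Q.$$
Call $x$ *integral* if all $x_k$ lie in $\mathcal B$. Elements of $MSp_{4n}$ are integral.

**Lemma 2.1.** *If $x$ is integral, then*
$$L_1x_0=12x_1,\qquad L_2x_0\equiv2L_1x_1\pmod 4.\tag{2.1}$$

*Proof.* Let $t_0$ be the orientation of rational cohomology. The Chern character of $\zeta-2$ gives $t=\kappa(t_0)$, where
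$$\kappa(t_0)=t_0+\frac{u^2}{12}t_0^2+\frac{u^4}{360}t_0^3+\cdots.$$
So $z=(g\circ\kappa)(t_0)$, and the coefficients of $g\circ\kappa$ are the images of polynomial generators of $MSp_*\otimes\mathbb Q$. Thus the image of $x$ is a rational polynomial in these coefficients. Setting $u=0$ shows that this polynomial is $x_0$.

Modulo $u^6$, the substitution $g\mapsto g\circ\kappa$ is the automorphism $\exp\big(\frac{u^2}{12}L_1-\frac{u^4}{240}L_2\big)$, since $\frac1{144}-\frac1{240}=\frac1{360}$. Hence
$$x_1=\tfrac1{12}L_1x_0,\qquad x_2=\big(\tfrac1{288}L_1^2-\tfrac1{240}L_2\big)x_0.$$
The second equality says that $L_2x_0=10L_1x_1-240x_2$. ∎

Introduce the operator
$$D=\sum_{k=0}^5L_2^{5-k}L_{2k+1}L_1,$$
which lowers weight by 12.

**Lemma 2.2.** *Let $x$ be integral.*

*a) We have $L_mx_0\equiv0\pmod2$ for all odd $m$, and $L_{13}x_0\equiv2Dx_1\pmod4$.*

*b) If $L_1E_1x_1\equiv0\pmod2$, then $L_{13}Dx_1\equiv0\pmod2$.*

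*Proof.* a) Put $D_0=0$ and $D_{k+1}=L_2D_k+L_{2k+1}L_1$, so that $D_6=D$. By (1.3),
$$(2k-1)L_{2k+3}=L_{2k+1}L_2-L_2L_{2k+1}.$$
Together with (2.1), this gives $L_{2k+1}x_0\equiv2D_kx_1\pmod4$ by induction on $k$.

b) Let $J$ be the left ideal of additive endomorphisms $A$ of $\mathcal B$ with $Ax_0\in2\mathcal B$. It contains $2$, $L_2$ and all $L_m$ with $m$ odd. It also contains $E_1$, because $E_1x_0=6L_1x_1$. For odd $m$, formula (1.3) gives
$$\begin{aligned}
[L_2,E_m]&=(2-m)(L_{m+2}L_m-L_{2m+2}),\\
[L_4,E_m]&=(4-m)(L_{m+4}L_m-2L_{2m+4}),\\
[L_2,[L_2,E_m]]&=m(m-2)(L_{m+4}L_m-2L_{2m+4})+2(m-2)^2E_{m+2}.
\end{aligned}\tag{2.2}$$

For $m=1$ the first line reads $L_4=L_3L_1-L_2E_1+E_1L_2$. By (2.1),
$$L_4x_0\equiv2L_2L_1x_1+2E_1L_1x_1,\qquad L_2^2x_0\equiv2L_2L_1x_1\pmod4.$$
So $E_2x_0\equiv E_1L_1x_1\equiv0\pmod2$ by the hypothesis. That is, $E_2\in J$.

Now $[L_2^2,E_m]=[L_2,[L_2,E_m]]+2[L_2,E_m]L_2$, so (2.2) yields
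$$[E_2,E_m]=(m-2)^2E_{m+2}+[L_2,E_m]L_2+\frac{m^2-m-4}{2}\,(L_{m+4}L_m-2L_{2m+4}).$$
The fraction is an integer, so the last two terms lie in $J$. If $E_m\in J$, the left side lies in $J$ too, and hence so does $E_{m+2}$. By induction $E_{13}\in J$. By a), $E_{13}x_0\equiv L_{13}Dx_1\pmod2$. ∎

### 2.2. A criterion for nonvanishing

Let $C\eta$ be the cofibre of $\eta:S^1\to S^0$. We use Wood's theorem (see [BG]): $ko\wedge C\eta\simeq ku$ as $ko$-modules, and the inclusion of the bottom cell induces complexification. Thus there is a cofibration
$$\Sigma ko\xrightarrow{\eta}ko\to ku\xrightarrow{\partial}\Sigma^2ko.$$
Since $\eta^3=0$ in $ko_*$, exactness gives $\partial(u^2)=\eta^2$.

**Lemma 2.3.** *Let $\xi_1,\xi_2\in MSp_*$ have dimensions congruent to $1$ modulo $4$, and let $\theta_1\xi_1\xi_2=0$. Then there is an integral $x$ with $x_1\equiv\bar\xi_1\bar\xi_2\pmod2$.*

*Proof.* Let $\xi_1\xi_2$ have dimension $4n-2$. It is killed by $\eta$, so it is the boundary of an element of $\pi_{4n}(MSp\wedge C\eta)$. Since $MSp_{4n-2}\otimes\mathbb Q=0$, this element comes rationally from some $x\in MSp_{4n}\otimes\mathbb Q$. Its image in
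$$\pi_{4n}(ko\wedge MSp\wedge C\eta)=ku_{4n}(MSp)$$
is $\sum u^{2k}x_k$, so $x$ is integral.

The map $\partial$ is $\mathcal B$-linear. Hence the image of $\xi_1\xi_2$ in $ko_*\otimes\mathcal B$ is $\sum\partial(u^{2k})x_k$. Its component in $ko_2\otimes\mathcal B$ is therefore both $\eta^2x_1$ and $\eta^2\bar\xi_1\bar\xi_2$. ∎

**Theorem 2.1.** *Let $\Omega\in MSp_{49}$ have leading term $\omega$, with $E_1\omega=0$ and $D\omega=1$. Then $\theta_1\Phi_n\Omega\ne0$ for all $n\ge7$.*

*Proof.* We compute in $\mathcal B/2$. Suppose that the product vanishes. Lemma 2.3 gives an integral $x$ with $x_1=\varphi_n\omega$. By (1.4) and Lemma 1.1, $E_1x_1=(L_1\varphi_n)(L_1\omega)$. This is killed by $L_1$, since $L_1^2=0$. Lemma 2.2 b) now gives
$$L_{13}D(\varphi_n\omega)=0.$$

Let $M\subset\mathcal B/2$ be the common kernel of the $L_m$ with $m$ odd. By (1.3), $M$ is stable under $L_2$. By the Leibniz rule,
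$$D(\varphi_n\omega)=\varphi_nD\omega+\sum(A\varphi_n)(A'\omega),$$
where $A,A'$ are words in $L_2$ and the odd $L_m$, and $A$ is nonempty. Lemma 1.1 a) shows that $A\varphi_n\in M$. Also $L_{13}A'\omega=0$, because $\omega$ has weight 12. Consequently
$$L_{13}D(\varphi_n\omega)=L_{13}\varphi_n.$$
This is nonzero by Lemma 1.1 b), a contradiction. ∎

## Chapter 3. The element $\Omega_1$

### 3.1. Orientations and Gysin maps

In this section $R$ is a commutative ring spectrum with a symplectic orientation $y$. An orientation of a real vector bundle means an $R$-Thom class.

Let $\pi:Y\to X$ be a smooth bundle with closed fibres and vertical tangent bundle $T_\pi$. Let $P$ be a vector bundle over $X$, possibly zero. An orientation $o$ of $T_\pi\oplus\pi^*P$ and the Pontryagin–Thom collapse define a Gysin map
$$\pi_!:R^*(Y)\to\tilde R^{*-\operatorname{rk}T_\pi-\operatorname{rk}P}(X^{-P}).$$
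It is $R^*(X)$-linear, and compatible with composition, base change and maps of ring spectra. We need two more of its standard properties:

* if $o$ is replaced by $vo$, with $v\in R^0(Y)$ a unit, then $\pi_!(a)$ is replaced by $\pi_!(v^{-1}a)$;
* if $Y$ is the sphere bundle of a vector bundle, then $\ker\pi_!=\operatorname{im}\pi^*$ (the Gysin sequence).

**Lemma 3.1.** *For quaternionic line bundles $\ell,\ell'$, the real $4$-plane bundle $\operatorname{Hom}_{\mathbb H}(\ell,\ell')$ has a natural orientation $\tau(\ell,\ell')$ with Euler class $y(\ell)-y(\ell')$. If $y$ is replaced by $g(y)$, this orientation is multiplied by $g[y(\ell),y(\ell')]$, where $g[a,b]=(g(a)-g(b))/(a-b)$.*

*Proof.* In the universal case the base is $\mathbb{HP}^\infty\times\mathbb{HP}^\infty$, and the projection of the sphere bundle is homotopy equivalent to the diagonal. The diagonal is surjective in cohomology. So the reduced cohomology of the Thom space maps isomorphically onto the ideal generated by $y(\ell)-y(\ell')$. Let $\tau$ be the preimage of this generator.

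Over $\mathbb{HP}^\infty\times\mathrm{pt}$ the Thom space is $\mathbb{HP}^\infty$, and $\tau$ restricts to $y$. Hence $\tau$ is a Thom class. The last assertion follows by comparing Euler classes. ∎

Recall that $Spin(4)=Sp(1)\times Sp(1)$ and $Spin(5)=Sp(2)$. Thus a spin structure on a 4-plane bundle is an identification of it with some $\operatorname{Hom}_{\mathbb H}(\ell,\ell')$. The spinor bundle of a spin 5-plane bundle is quaternionic of rank two.

**Lemma 3.2.** *Let $p:S(T)\to Y$ be the sphere bundle of a $5$-plane bundle, and let $T_p$ be identified with $\operatorname{Hom}_{\mathbb H}(\ell,\ell')$. Then $T$ has a spin structure whose spinor bundle $W$ satisfies $p^*W=\ell\oplus\ell'$. For the orientation $\tau(\ell,\ell')$,*
$$p_!1=0,\qquad p_!y(\ell)=1,\qquad p_!y(\ell')=-1.$$

*Proof.* We have $p^*T=T_p\oplus\mathbb R$, and the fibre $S^4$ is 3-connected. So the spin structure of $T_p$ comes from one on $T$. Then $S(T)$ is the quaternionic projective bundle of $W$, with tautological bundle $\ell$ and $\ell'=\ell^\perp$.

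By the splitting principle we may assume that $W=\ell_1\oplus\ell_2$ over $\mathbb{HP}^\infty\times\mathbb{HP}^\infty$. The section $\ell=\ell_1$ is the transverse zero set of the projection $\ell\to\ell_2$. Along this section $\operatorname{Hom}_{\mathbb H}(\ell,\ell_2)$ coincides with $T_p$, with the same orientation. Hence $p_!(y(\ell)-y(\ell_2))=1$. Likewise $p_!(y(\ell)-y(\ell_1))=1$.

Since $y(\ell_1)-y(\ell_2)$ is not a zero divisor, we get $p_!1=0$ and $p_!y(\ell)=1$. Finally, $y(\ell)+y(\ell')$ is pulled back from $Y$. ∎

### 3.2. The construction

We shall fibre one Stiefel bundle in 4-spheres in two ways. The first fibration shows that a certain integral vanishes. The second turns this vanishing into a class on the base.

Tensor signs for real line bundles are omitted. Let $\mu$ be the Möbius bundle over a circle, let $P=\mathbb R\oplus\mu$, and let $K$ be the real projective bundle of $P$. Thus $K$ is a Klein bottle. Over $K$ we have
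$$P=\lambda_1\oplus\lambda_2,\qquad\lambda_1\lambda_2\cong\mu,$$
where $\lambda_1$ is tautological. Let $C\subset K$ be a fibre circle. On $C$ the bundles $P$ and $\mu$ are trivial, and $\lambda_1\cong\lambda_2\cong\lambda$ is the Möbius bundle.

Put $Q=\mathbb{HP}^4\times\mathbb{HP}^8$, with tautological bundles $\zeta_1,\zeta_2$, and write $\operatorname{End}_{\mathbb H}\zeta_i=\mathbb R\oplus\Lambda_i$. The 3-plane bundles $\Lambda_i$ are spin. Over $X=K\times Q$ consider the 6-plane bundle
$$V=\mu\Lambda_1\oplus\Lambda_2.$$
Let $F\to X$ be the bundle of isometric embeddings $P\to V$, and let $N=V\ominus P$ be the orthogonal complement over $F$. Restricting an embedding to $\mu$ or to $\lambda_1$ gives two factorizations of $F\to X$:
$$F\xrightarrow{p_0}Y_0=S(\mu V)\xrightarrow{\pi_0}X,\qquad\qquad F\xrightarrow{p}Y=S(\lambda_1V)\xrightarrow{\pi}X.$$

The map $p_0$ is the sphere bundle of $V\ominus\mu$, and $T_{p_0}=N$. The bundle $V\ominus\mu$ has $w_1=0$ and $w_2=w_1(\mu)^2=0$. Choose a spin structure on it. This identifies $N$ with a bundle $\operatorname{Hom}_{\mathbb H}(\ell,\ell')$.

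The map $p$ is the sphere bundle of $T=\lambda_2(V\ominus\lambda_1)$, and $T_p=\lambda_2N=\operatorname{Hom}_{\mathbb H}(\ell,\lambda_2\ell')$. So Lemma 3.2 applies to both $p_0$ and $p$. Moreover,
$$\mu V\oplus P=\operatorname{End}\zeta_1\oplus\mu\operatorname{End}\zeta_2,\qquad\lambda_1V\oplus P=\lambda_2\operatorname{End}\zeta_1\oplus\lambda_1\operatorname{End}\zeta_2.$$

Take $R=MSp$ and $y=z$. Lemma 3.1 now defines Gysin maps for all four fibrations, those of $\pi_0$ and $\pi$ taking values in the cohomology of $X^{-P}$. The two composites correspond to two orientations of the same stable bundle $T_{F/X}\oplus P$:
$$\begin{aligned}
o_0&=\tau(\ell,\ell')\,\tau(\zeta_1,\zeta_1)\,\tau(\zeta_2,\mu\zeta_2),\\
o&=\tau(\ell,\lambda_2\ell')\,\tau(\zeta_1,\lambda_2\zeta_1)\,\tau(\zeta_2,\lambda_1\zeta_2).
\end{aligned}\tag{3.1}$$
Write $o=vo_0$, where $v\in MSp^0(F)$ is a unit, and put
$$c=p_!\big(v\,z(\ell)\big)\in MSp^0(Y).$$
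By Lemma 3.2 and the Gysin sequence of $\pi_0$,
$$\pi_!c=\pi_{0!}\,p_{0!}\,z(\ell)=\pi_{0!}1=0.$$
The Gysin sequence of $\pi$ therefore gives a class $\tilde c\in MSp^0(K\times Q)$ with $\pi^*\tilde c=c$. Choose one. With $z_i=z(\zeta_i)$, write its restriction to $C\times Q$ as
$$c_0+\sigma\psi,\qquad c_0\in MSp^0(Q),\qquad\psi=\sum\psi_{ij}z_1^iz_2^j\in MSp^{-1}(Q).$$

**Definition 3.1.** $\Omega_1=\psi_{4,8}\in MSp_{49}$.

**Lemma 3.3.** $2\Omega_1=0$.

*Proof.* The inclusion $C\to K$ has order two in the reduced stable homotopy group $\pi_1^s(K)=H_1(K;\mathbb Z)$. Hence $2\psi=0$. ∎

### 3.3. The leading term of $\Omega_1$

Modulo 2, write $g(t)=\alpha(t^2)+t\beta(t^2)$. Thus $\alpha(s)=b_1s+b_3s^2+\cdots$ and $\beta(s)=1+b_2s+\cdots$. Put
$$\Xi(s)=\frac{s\beta'}{\beta}+\frac{\alpha\alpha'}{\beta^2},\qquad r=f(z_1)^2+f(z_2)^2.$$

**Lemma 3.4.** *The leading term $\omega$ of $\Omega_1$ is the coefficient of $z_1^4z_2^8$ in $\Xi(r)$.*

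*Proof.* Restrict all bundles to $C\times Q$, keeping their names, and work in the theory $h\wedge MSp$. Put
$$t_i=t(\zeta_i),\qquad t_+=t(\ell),\qquad t_-=t(\lambda\ell').$$
By (1.1), $t(\ell')=t_-+\sigma\eta t_-$.

*Step 1: passage from $z$ to $t$.* Let $p_!^t$ and $v_t$ be the analogues of $p_!$ and $v$ defined by the orientation $t$. They are already defined in $h$-cohomology. Over $C\times Q$ the space $F$ is the product of $C$ with a simply connected space. Hence $h^0(F)=\mathbb Z\oplus(\mathbb Z/2)\sigma\eta$, and $v_t=\pm1+\varepsilon\sigma\eta$ for some $\varepsilon\in\mathbb Z/2$.

Define a series $\chi$ by $g[t,t+\sigma\eta t]/g[t,t]=1+\sigma\eta\chi(t)$. Lemma 3.1 and (3.1) give
$$v=v_t\,\frac{g[t_+,t_-]}{g[t_+,t_-+\sigma\eta t_-]}\,\big(1+\sigma\eta\chi(t_1)\big)\big(1+\sigma\eta\chi(t_2)\big)$$
and $p_!(a)=p_!^t(a/g[t_+,t_-])$. Therefore
$$c=\big(\pm1+\sigma\eta(\varepsilon+\chi(t_1)+\chi(t_2))\big)\;p_!^t\!\left(\frac{g(t_+)}{g[t_+,t_-+\sigma\eta t_-]}\right).\tag{3.2}$$

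*Step 2: the integral.* Divide $g$ by a generic quadratic polynomial:
$$g(t)\equiv G_0+G_1t\pmod{t^2-e_1t+e_2}.$$
Here $G_0,G_1\in\mathcal B[[e_1,e_2]]$, and $G_1$ is invertible. Put $\rho=G_0/G_1$. For $e_1=a+b$ and $e_2=ab$ we have $G_1=g[a,b]$, so
$$g(a)/g[a,b]=a+\rho(a+b,ab).$$

Now take $e_1=t_++t_-$ and $e_2=t_+t_-$. By Lemma 3.2 these are pulled back from $Y$, where they are the Pontryagin classes of the spinor bundle $W$ of $T$. The integrand in (3.2) equals
$$t_++\rho+\sigma\eta\Big(t_-\frac{\partial\rho}{\partial e_1}+e_2\frac{\partial\rho}{\partial e_2}\Big).$$
By Lemma 3.2 its integral is $1+\sigma\eta\,\partial\rho/\partial e_1$.

*Step 3: the classes $e_1$ and $e_2$.* Multiplication by $\eta$ on $h$ factors through $h\to H\mathbb F_2$, and $\sigma$ is supported near one point of $C$. So the product of $\sigma\eta$ with a class in $h^*(Y)$ depends only on the mod 2 cohomology class it defines over that point.

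Over that point $T\oplus\mathbb R=\Lambda_1\oplus\Lambda_2$. A half-spin representation of $Spin(6)$ restricts to the spin representation of $Spin(5)$. On $Spin(3)\times Spin(3)$ it restricts to the tensor product of the two spin representations. Hence $W\cong\zeta_1\otimes_{\mathbb C}\zeta_2$ there, as a complex bundle.

If $\pm a_i$ are the Chern roots of $\zeta_i$, those of $W$ are $\pm a_1\pm a_2$. The total Chern class of $W$ is then $1+t_1^2+t_2^2$ modulo 2. So, after multiplication by $\sigma\eta$, we may put $e_1=0$ and $e_2=t_1^2+t_2^2$.

Modulo $2$ and $e_1^2$, the substitution $t^2=e_2+e_1t$ in $g$ gives
$$G_0=\alpha(e_2)+e_1e_2\beta'(e_2),\qquad G_1=\beta(e_2)+e_1\alpha'(e_2).$$
Thus $(\partial\rho/\partial e_1)(0,s)\equiv\Xi(s)$. We have shown that
$$c=\pm1+\sigma\eta\big(\varepsilon+\chi(t_1)+\chi(t_2)+\Xi(t_1^2+t_2^2)\big).\tag{3.3}$$

*Step 4: descent to the base.* The Thom space of $\lambda V$ over $C\times Q$ has cells only in dimensions $2,3$ modulo 4. The homotopy of $h\wedge MSp$ lies in dimensions $0,1$ modulo 4. So this Thom space has no reduced cohomology in degree zero, and $\pi^*$ is injective in degree zero.

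Consequently (3.3) also describes $\tilde c$ on $C\times Q$. Substitute $t_i=f(z_i)$. The terms $\varepsilon$, $\chi(t_1)$ and $\chi(t_2)$ do not contribute to the coefficient of $z_1^4z_2^8$. ∎

**Lemma 3.5.** *In $\mathcal B/2$ we have $E_1\omega=0$ and*
$$L_{2k+1}L_1\omega=\begin{cases}0,&0\le k\le4,\\1,&k=5.\end{cases}$$
*In particular, $D\omega=1$.*

*Proof.* We compute modulo 2. Every $L_n$ kills the square $r$. Since $g'=\beta(t^2)$, we have
$$L_{2k+1}\alpha=s^{k+1}\beta,\qquad L_{2k+1}\beta=0.$$
Hence $L_1\Xi=\beta^{-2}\big(s\beta\alpha'+\alpha(s\beta)'\big)$, and
$$L_{2k+1}L_1\Xi=\beta^{-2}\big(s\beta\,(s^{k+1}\beta)'+s^{k+1}\beta\,(s\beta)'\big)=k\,s^{k+1}.$$
So $L_{2k+1}L_1\omega$ is the coefficient of $z_1^4z_2^8$ in $kr^{k+1}$. It is zero for even $k$. It is zero for $k=1,3$, because $r^2$ and $r^4$ have no mixed monomials. For $k=5$ it is 1, because
$$r^6=\big(f(z_1)^8+f(z_2)^8\big)\big(f(z_1)^4+f(z_2)^4\big).$$

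Next, (1.4) and $L_1f=f^2$ give $E_1r=r^2$. Therefore
$$E_1\big(\Xi(r)\big)=(\tilde E\Xi)(r),\qquad\text{where }\ \tilde E=E_1+s^2\frac d{ds}.$$
The operator $\tilde E$ satisfies (1.4) and commutes with $d/ds$. We have $E_1g=t^3g'+t^4g''/2$, where $g''/2\equiv\alpha'(t^2)+t\beta'(t^2)$. This gives
$$\tilde E\alpha=0,\qquad\tilde E\beta=s\beta,\qquad\tilde Es=s^2.$$
Since $L_1$ kills $s$ and $\beta$, we obtain
$$\tilde E\Big(\frac{s\beta'}\beta\Big)=s+\frac{s^2\beta'}{\beta},\qquad\tilde E\Big(\frac{\alpha\alpha'}{\beta^2}\Big)=\frac{(L_1\alpha)(L_1\alpha')}{\beta^2}=s+\frac{s^2\beta'}\beta.$$
Thus $\tilde E\Xi=0$, and so $E_1\omega=0$. ∎

**Corollary 3.1.** *The element $\Omega_1$ is indecomposable and has order two.*

*Proof.* Consider a product in $MSp_{49}$ of two elements of positive dimension. Its leading term is zero unless the factors are $x\in MSp_{4j}$ and $\xi\in MSp_{49-4j}$, with $j>0$. In that case the leading term is $x_0\bar\xi$, where $\bar\xi$ has weight less than 12. By Lemma 2.2 a),
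$$L_{11}L_1(x_0\bar\xi)=x_0\,L_{11}L_1\bar\xi=0.$$
Since $L_{11}L_1\omega=1$, the element $\Omega_1$ is not a sum of such products. In particular it is nonzero, and it has order two by Lemma 3.3. ∎

## Chapter 4. Elements of order four in $MSp_*$

The Massey product in cobordism [A] is the Toda bracket of the ring spectrum $MSp$. The next statement is classical. A geometric proof is given in [AV, Theorem 4.1].

**Theorem 4.1.** *If $\xi_1,\xi_2\in MSp_*$ and $2\xi_1=2\xi_2=0$, then every $\Gamma\in\langle\xi_1,2,\xi_2\rangle$ satisfies $2\Gamma=\theta_1\xi_1\xi_2$.*

*Proof.* Let $S^0\xrightarrow{\iota}S/2\xrightarrow{q}S^1$ be the cofibration of the mod 2 Moore spectrum. Twice the identity of $S/2$ equals $\iota\eta q$ (see [AT]).

Up to sign and suspension, $\Gamma$ is a composite $\hat\xi_1\circ\tilde\xi_2$. Here $\tilde\xi_2\in\pi_*(MSp\wedge S/2)$ satisfies $q\tilde\xi_2=\xi_2$, and $\hat\xi_1:MSp\wedge S/2\to MSp$ extends multiplication by $\xi_1$. Hence
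$$2\Gamma=\hat\xi_1\,\iota\eta q\,\tilde\xi_2=\eta\,\xi_1\xi_2.\qquad∎$$

**Proof of the Main Theorem.** By Corollary 3.1, the element $\Omega_1\in MSp_{49}$ is indecomposable of order two. By Lemma 3.5 it satisfies the hypotheses of Theorem 2.1. Hence $\theta_1\Phi_{6+i}\Omega_1\ne0$ for all $i\ge1$, which proves (i).

The bracket $\langle\Phi_{6+i},2,\Omega_1\rangle$ is defined and lies in dimension $(8i+45)+49+1=8i+95$. By Theorem 4.1, each of its elements $\Gamma_i$ satisfies $2\Gamma_i=\theta_1\Phi_{6+i}\Omega_1\neq0$. Also $4\Gamma_i=0$, since $2\theta_1=0$. This proves (ii). ∎

**Remark 4.1.** The element $\Gamma_2$ lies in dimension 111, as does Kochman's element of order four. I have not compared the two.
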